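\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\dd}{\mathfrak{d}}

\begin{document}
\title{\bf Integrable multilayer spin systems and the vector nonlinear Schr\"odinger equation: classification of the couplings, a sharp threshold and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give explicit local coupling potentials for the $N$-layer M-LIII equation, for every $N$, and prove its Lakshmanan equivalence to the vector nonlinear Schr\"odinger equation (NLSE). We then classify, near the ground state, the axially symmetric M-LIII equations with $N\ge2$ layers that have a Hasimoto transformation to the vector NLSE. Up to linear changes and uniform precession there are exactly two. We show that no spin system on $(S^2)^N$, $N\ge 2$, has an everywhere smooth transformation of this kind. For the Cauchy problem, solutions are global if the product of two conserved integrals is at most $4$, and finite-time blow-up occurs arbitrarily close to this value. Finally, every Schwartz datum has a global smooth solution after almost every unitary mixing of its layers.
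\end{abstract}

\section{Introduction}

Many soliton equations describe moving curves. The basic example is the vortex filament: its curvature and torsion combine into a solution of the NLSE \cite{Has}, and its unit tangent obeys the Heisenberg ferromagnet equation \cite{Lak,ZT}. For the vector NLSE \cite{Man}, the standard counterpart is the $\Gamma$-spin system, which has a single spin with values in $\C P^N$ \cite{TU,LP,AA}.

One may ask instead for $N$ ordinary spins, or $N$ interacting space curves. Two curves were considered in \cite{Kos}. Myrzakul and Myrzakulov introduced the two-layer M-LIII equation, with its potentials and a transformation to the Manakov system \cite{MM1,MM2}; see also \cite{NM}. In \cite{MM3} they proposed the $N$-layer equation and stated that it is equivalent to the vector NLSE. For $N\geq4$ that paper specifies neither the potentials nor the transformation. As far as we know, uniqueness of the coupling and the Cauchy problem have not been treated for any $N\geq 2$.

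Our purpose is to prove the following results.
\begin{enumerate}
\item For every $N$, explicit rational potentials make the M-LIII equation equivalent to the vector NLSE (Theorem \ref{T1}).
\item Every Hasimoto transformation to the vector NLSE comes from an action of $su(N+1)\oplus u(N)$. For $N\ge2$ none is smooth on all of $(S^2)^N$, whatever the form of the spin equation (Theorem \ref{T2}).
\item The axially symmetric M-LIII equations with such a transformation form two families. Two natural normalisations single out the potentials of Theorem \ref{T1} (Theorem \ref{T3}).
\item For these potentials and $N\ge2$ there is a sharp threshold for global existence. Blow-up occurs just above it, but is exceptional at every size of data (Theorem \ref{T4}).
\end{enumerate}
We also find that the Hamiltonian form and the M-transformation proposed in \cite{MM3} fail for $N\ge 2$.

Some of our tools are well established. Modified equations are routinely built from Lax eigenfunctions; see \cite{Tsu}. The commutator calculation in Section 7 is a Wahlquist--Estabrook prolongation \cite{WE}. The link between Miura maps and homogeneous spaces is developed for scalar equations in \cite{Igo}.

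Sections 2 and 3 recall the two equations, and Section 4 proves their equivalence. Sections 5 and 6 discuss the Hamiltonian structure and the $\Gamma$-spin system. General Hasimoto transformations are studied in Section 7, and the couplings are classified in Section 8. Section 9 treats the Cauchy problem, and Section 10 concludes.

\section{Brief review of the vector NLSE}

\subsection{The equation}
We write $\ip{a}{b}=\sum a_k\bar b_k$ for $a,b\in\C^N$. The vector NLSE is
\begin{equation}\label{nls}
iq_t+q_{xx}+2|q|^2q=0,\qquad q\in\C^N .
\end{equation}
For Schwartz data it has a unique global solution that is smooth in $t$ with values in the Schwartz space, and $\int|q|^2dx$ is conserved. This is the standard subcritical theory \cite{Caz}, whose proofs do not depend on the number of components.

\subsection{Lax representation}
Matrix indices run from $0$ to $N$. Put $\Sigma={\rm diag}(1,-I_N)$ and
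\begin{equation}
U_0(q)=\begin{pmatrix}0&q^T\\-\bar q&0\end{pmatrix},\qquad
V_0=U_0(iq_x)+\tfrac12[U_0(q),U_0(iq)]
=i\begin{pmatrix}|q|^2&q_x^T\\ \bar q_x&-\bar qq^T\end{pmatrix}.
\end{equation}
The Lax pair of \eqref{nls} is
\begin{equation}\label{lax}
\Phi_x=(-i\lambda\Sigma+U_0)\Phi,\qquad
\Phi_t=(-2i\lambda^2\Sigma+2\lambda U_0+V_0)\Phi .
\end{equation}
For any smooth $q$ one has
\begin{equation}\label{zc}
U_{0t}-V_{0x}+[U_0,V_0]=U_0(q_t-iq_{xx}-2i|q|^2q).
\end{equation}
At $\lambda=0$ we write $\Phi=(z_0,\bar z_1,\dots,\bar z_N)^T$ and $z=(z_1,\dots,z_N)$, and normalise $|z_0|^2+|z|^2=1$. Then \eqref{lax} becomes
\begin{align}
z_{0x}&=\ip{q}{z}, & z_x&=-\bar z_0q,\label{zx}\\
z_{0t}&=i|q|^2z_0+i\ip{q_x}{z}, & z_t&=-i\bar z_0q_x+i\ip{z}{q}q.\label{zt}
\end{align}

\section{Brief review of the M-LIII equation}

\subsection{The vector form}
The $N$-layer M-LIII equation \cite{MM3} for unit vectors ${\bf A}^{(j)}$, $j=1,\dots,N$, is
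\begin{equation}\label{ml}
{\bf A}^{(j)}_t+{\bf A}^{(j)}\wedge{\bf A}^{(j)}_{xx}+u_j{\bf A}^{(j)}_x+2v_j{\bf H}\wedge{\bf A}^{(j)}=0 .
\end{equation}
Here ${\bf H}=(0,0,1)$ and the potentials $u_j,v_j$ are real. Where $A^{(j)}_{3x}\neq0$, the vectors ${\bf A}^{(j)}_x$ and ${\bf H}\wedge{\bf A}^{(j)}$ span the tangent plane, so any motion can be written as \eqref{ml} there. The form \eqref{ml} becomes a restriction when the potentials are required to be smooth.

\subsection{The w -- form}
Let
\begin{equation}
w_j=\frac{A^{(j)}_1-iA^{(j)}_2}{1+A^{(j)}_3},\qquad
a_j=-\frac{\bar w_jw_{jx}}{1+|w_j|^2},\qquad
\sigma_j=\frac{|w_{jx}|^2}{1+|w_j|^2}.
\end{equation}
Our $w_j$ is the conjugate of the variable used in \cite{MM3}. The ground state ${\bf A}^{(j)}={\bf H}$ is $w=0$. Equation \eqref{ml} reads
$iw_{jt}+w_{jxx}+2a_jw_{jx}+iu_jw_{jx}+2v_jw_j=0$.
Since $\bar a_jw_{jx}=-\sigma_jw_j$, this is
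\begin{equation}\label{wform}
iw_{jt}+w_{jxx}+i\tilde u_jw_{jx}+2\tilde v_jw_j=0,\qquad
\tilde u_j=u_j+4\im a_j,\quad \tilde v_j=v_j-\sigma_j .
\end{equation}
The numbers $iw_{jx}$ and $w_j$ are independent over $\R$ on a dense set. Hence smooth potentials are determined by the equation.

\section{The N-layer M-LIII equation}

\subsection{The equation}
For $w=(w_1,\dots,w_N)$ define
\begin{equation}
\rho=1+|w|^2,\qquad a=-\frac{\ip{w_x}{w}}{\rho},\qquad
\sigma=|w_x|^2-\frac{|\ip{w_x}{w}|^2}{\rho}.
\end{equation}
We take the coupling potentials
\begin{equation}\label{pot}
u_j=4\im(a-a_j),\qquad v_j=\sigma_j-\sigma .
\end{equation}
They are rational in the spins and their first derivatives, and they vanish for $N=1$. By \eqref{wform}, the M-LIII equation becomes the $U(N)$-invariant system
\begin{equation}\label{I}
iw_t+w_{xx}+2(a-\bar a)w_x-2\sigma w=0 .
\end{equation}

\subsection{The Lakshmanan equivalent counterpart}
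Let $w$ be any smooth $\C^N$-valued function on a rectangle of the $(x,t)$-plane. Choose a real $\varphi$ with $\varphi_x=\im a$, and put
\begin{equation}\label{has}
z_0=\rho^{-1/2}e^{i\varphi},\qquad z=z_0w,\qquad Q=-(w_x+aw),\qquad q=e^{2i\varphi}Q .
\end{equation}
Then $z_{0x}=az_0$ and $\ip{Q}{w}=a$, so \eqref{zx} holds. Also $\sigma=|q|^2+|a|^2$. Conversely, \eqref{zx} implies $\bar z_0z_{0x}+\ip{z_x}{z}=0$. So every unit solution of \eqref{zx} with $z_0\neq0$ has the form \eqref{has}, with $w=z/z_0$.

Let $R_0$ and $R$ be the left sides minus the right sides in \eqref{zt}. Differentiating \eqref{zx} gives
\begin{equation}\label{lin}
iz_{0t}+z_{0xx}+2|q|^2z_0=iR_0,\qquad iz_t+z_{xx}+2\bar z_{0x}q=iR .
\end{equation}
Substitute $z=z_0w$ and $\bar z_{0x}q=-\bar az_0(w_x+aw)$. We get
\begin{equation}\label{res}
z_0\left[iw_t+w_{xx}+2(a-\bar a)w_x-2\sigma w\right]=i(R-R_0w).
\end{equation}
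Thus \eqref{zx} and \eqref{zt} imply \eqref{I}.

Now suppose that $w$ solves \eqref{I}. By \eqref{res}, $(R_0,R)$ is a multiple of $(z_0,z)$. The factor is imaginary, because $|\Phi|=1$ and $V_0$ is anti-Hermitian. So $\Phi_t=(V_0+i\theta\Sigma)\Phi$ with $\theta$ real. Cross-differentiating with $\Phi_x=U_0\Phi$ and using \eqref{zc}, we obtain
\begin{equation}
U_0(n)\Phi=i\theta_x\Sigma\Phi,\qquad n=q_t-iq_{xx}-2i|q|^2q-2i\theta q .
\end{equation}
In components, $\ip{n}{z}=i\theta_xz_0$ and $-\bar z_0n=i\theta_xz$. Multiply the first equation by $\bar z_0$, pair the second with $z$, and add. The result is $\theta_x=0$, and then $n=0$. Replacing $\varphi$ by $\varphi-\int\theta\,dt$ makes $\theta=0$. By \eqref{lin}, the phase is then fixed up to a constant by
\begin{equation}\label{phi}
\varphi_x=\im a,\qquad \varphi_t=\re(a_x+a^2)+2|Q|^2 .
\end{equation}
This proves the equivalence in both directions.

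\begin{theorem}\label{T1}
Let $N\ge1$. If $w$ solves the M-LIII equation with the potentials \eqref{pot}, then the equations \eqref{phi} are compatible and $q=e^{2i\varphi}Q$ solves the vector NLSE. Conversely, if $q$ solves the vector NLSE and $(z_0,z)$ is a unit solution of \eqref{zx}--\eqref{zt} with $z_0\ne0$, then $w=z/z_0$ solves this M-LIII equation. The two maps are mutually inverse, up to the constant in $\varphi$.
\end{theorem}

\subsection{Lax representation}
Putting $\Psi=e^{-i\varphi\Sigma}\Phi$ in \eqref{lax} gives
\begin{align}
\Psi_x&=\big(-i(\lambda+\varphi_x)\Sigma+U_0(Q)\big)\Psi,\\
\Psi_t&=\big(-i(2\lambda^2+\varphi_t)\Sigma+2(\lambda-\varphi_x)U_0(Q)+U_0(iQ_x)+\tfrac12[U_0(Q),U_0(iQ)]\big)\Psi .
\end{align}
By \eqref{phi}, all coefficients are local functions of the spins.

\subsection{The potentials in terms of the eigenfunction}
Let $\Delta_j=|z_0|^2+|z_j|^2$ and $s_j=\sum_{k\ne j}q_k\bar z_k$. From \eqref{zx} we have $z_{0x}=q_j\bar z_j+s_j$ and $z_0^2w_{jx}=-(\Delta_jq_j+z_js_j)$. Therefore
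\[
a-a_j=\frac{\bar z_0s_j}{\Delta_j},\qquad
\sigma_j=\frac{|\Delta_jq_j+z_js_j|^2}{|z_0|^2\Delta_j},\qquad
\sigma=|q|^2+\frac{|q_j\bar z_j+s_j|^2}{|z_0|^2}.
\]
It follows that
\begin{gather}
A^{(j)}_1-iA^{(j)}_2=\frac{2z_j\bar z_0}{\Delta_j},\qquad
A^{(j)}_3=\frac{|z_0|^2-|z_j|^2}{\Delta_j},\label{Az}\\
u_j=\frac{4\im(\bar z_0s_j)}{\Delta_j},\qquad
v_j=-\sum_{k\neq j}|q_k|^2-\frac{|s_j|^2}{\Delta_j}.\label{uz}
\end{gather}
For $N=2$ these are the potentials (3.7)--(3.10) of \cite{MM2}. The three-layer formulas of \cite{MM3} have the same structure, but their normalising factors differ.

Formulas \eqref{Az}--\eqref{uz} give a smooth solution of \eqref{ml} wherever all $\Delta_j>0$, even at zeros of $z_0$. On the closure of $\{z_0\neq0\}$ this follows by continuity. On the remaining open set all spins equal $-{\bf H}$, and \eqref{ml} is trivial.

\section{Hamiltonian structure}

In \cite{MM3} the equation is written in Hamiltonian form for the sum of the spin brackets of the layers, with an unspecified interaction term. For the potentials \eqref{pot} and $N\ge2$, no such term exists.

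Indeed, a Hamiltonian flow would preserve the sum $\Omega$ of the integrated area forms of the spheres. Linearise \eqref{I} in the direction $\eta=\delta w_2$ about a solution with $w_2\equiv0$:
\begin{equation}
i\eta_t+\eta_{xx}+4i(\im a)\eta_x-2\sigma\eta=0 .
\end{equation}
This equation is complex linear, and $\Omega(\eta,i\eta)$ is a nonzero constant times $\int|\eta|^2dx$. But
\begin{equation}
\frac{d}{dt}\int|\eta|^2dx=4\int(\im a)_x|\eta|^2dx ,
\end{equation}
which is nonzero for a suitable $\eta$ whenever $\im a$ is not constant.

\section{The relation with the $\Gamma$ -- spin system}

The M-transformation of \cite{MM1,MM3} sets $\Gamma=2\Pi-I$, where $\Pi$ is the orthogonal projector onto $(1,\bar w_1,\dots,\bar w_N)^T$. In these coordinates the system $i\Gamma_t+\frac12[\Gamma,\Gamma_{xx}]=0$ is the Schr\"odinger map equation of $\C P^N$,
\begin{equation}\label{gam}
iw_t+w_{xx}+2aw_x=0 .
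\end{equation}
This agrees with \eqref{I} when $w$ stays in a fixed complex line, but not in general. For example, take $N=2$ and a point where $w=(1,1)$ and $w_x=(i,1)$. Then \eqref{gam} gives $\im(iw_{1t}+w_{1xx})=2/3$, while \eqref{wform} gives $0$ for all real potentials.

The correct relation is as follows. Complete $\Phi$ to an $SU(N+1)$-valued solution $g$ of \eqref{lax} at $\lambda=0$. The layers are determined by the first \emph{column} of $g$. The solution $\Gamma=g^{-1}\Sigma g$ of the $\Gamma$-spin system is determined by its first \emph{row}.

\section{Geometric flows of curves and Hasimoto transformations}

\subsection{The definition}
Consider an evolution equation for curves $\gamma(x,t)$ in a $2N$-dimensional manifold $M$. Let $\pi:P\to M$ be a principal $U(N)$-bundle of real-linear frames $p:\C^N\to T_\gamma M$, with a connection. Torsion is allowed. Denote by $X_q$ the horizontal vector field whose value at $p$ projects to $p(q)$. If $p$ is a parallel frame along $\gamma$, then
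\begin{equation}
p_x=X_q(p),\qquad q=p^{-1}\gamma_x .
\end{equation}
In a local trivialisation this means $q=kB(\gamma_x)$ and $k^{-1}k_x=\omega(\gamma_x)$. Here $k\in U(N)$, and the coframe $B$ and the $u(N)$-valued one-form $\omega$ are arbitrary.

We call $\gamma\mapsto q$ a \emph{Hasimoto transformation to the vector NLSE} if the frame has a smooth local evolution $p_t=Y(p;q,q_x,\dots,\partial_x^nq)$ which projects to the given equation and induces \eqref{nls} on $q$. The last condition is $p_{xt}=p_{tx}$, that is,
\begin{equation}\label{cov}
X_{iq_{xx}+2i|q|^2q}=D_xY+[X_q,Y],
\end{equation}
identically in $p,q,q_x,\dots$. Here $D_x$ acts only on $q$ and its derivatives.

Throughout we put $G=SU(N+1)$ and $K=S(U(1)\times U(N))$, with Lie algebras $\g$ and $\kk$. Then $\g=\kk\oplus\m$, where $\m=U_0(\C^N)$ and $[\m,\m]=\kk$. The formula $[\eta,U_0(q)]=U_0(\eta\cdot q)$ identifies $\kk$ with $u(N)$.

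\subsection{Examples}
The classical example is $\C P^N$ with its Levi-Civita connection \cite{TU}.

The transformation \eqref{has} is a second example, with $M=\C^N$. Its frames are parametrised by $e^{2i\varphi}$, its connection is $\varphi_x=\im a$, and $Y$ is given by \eqref{zt}. The structure group extends from $U(1)$ to $U(N)$ because \eqref{nls} is $U(N)$-invariant.

For a third example take $P=\{g\in G:g_{00}\ne0\}$ and $w=(g_{01},\dots,g_{0N})$, so that $M$ is the ball $|w|<1$. Let $K$ act by $g\mapsto kg\,{\rm diag}(k_{00}^N,k_{00}^{-1}I_N)$. The centre of $G$ acts trivially, and the quotient $U(N)$ acts simply transitively on the fibres. Put $X_q=U_0(q)g$ and $Y=V_0g$. The fields $X_q$ are equivariant, and they define frames because the lower block of $g$ has determinant $\bar g_{00}$. Identity \eqref{cov} is \eqref{zc}. By \eqref{lin}, $iw_t+w_{xx}+2|q|^2w=0$. The $x$-derivative of the first row of $g$ has length $|q|$ and is orthogonal to that row. Hence
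\begin{equation}\label{II}
iw_t+w_{xx}+2\left(|w_x|^2+\frac{|\ip{w_x}{w}|^2}{1-|w|^2}\right)w=0 .
\end{equation}
This equation also has the M-LIII form \eqref{wform}.

\subsection{The general case}
We now solve \eqref{cov}. Comparing highest derivatives of $q$ shows that $Y=X_{iq_x}+Y_0(p;q)$. The terms linear in $q_x$ give $dY_0(q)[r]=-[X_q,X_{ir}]$. Second derivatives of $Y_0$ are symmetric, so
\begin{equation}\label{sym}
[X_s,X_{ir}]=[X_r,X_{is}],\qquad Y=X_{iq_x}-\tfrac12[X_q,X_{iq}]+Z ,
\end{equation}
where $Z$ is a vector field on $P$. The remaining terms have degrees one and three in $q$, and give
\begin{equation}\label{cub}
[X_q,Z]=0,\qquad [X_q,[X_q,X_{iq}]]=-4|q|^2X_{iq}.
\end{equation}

Write $X_q=E_q+\bar E_q$, where $E_q=\frac12(X_q-iX_{iq})$ is complex linear in $q$. Separating complex types in \eqref{sym} and \eqref{cub} gives $[E_r,E_s]=0$ and $[E_q,[E_q,\bar E_q]]=2|q|^2E_q$. By the Jacobi identity, $[E_r,[E_s,\bar E_q]]$ is symmetric in $r$ and $s$. Polarisation therefore gives
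\begin{equation}
[E_r,[E_s,\bar E_q]]=\ip{r}{q}E_s+\ip{s}{q}E_r .
\end{equation}
These relations and their conjugates determine all triple brackets of the $X_q$. The fields $g\mapsto U_0(q)g$ on $G$ also satisfy \eqref{cov}. So the triple brackets of the $X_q$ are those of $\m$.

Let $\hat\g$ be the Lie algebra generated by $\m$ subject only to these triple relations. Then $\hat\g=\m+[\m,\m]$. An element of the kernel of $\hat\g\to\g$ lies in $[\m,\m]$. Its bracket with $\m$ lies both in $\m$ and in the kernel, so it vanishes. The kernel is thus central, and by Levi's theorem it is a direct summand. By \eqref{cub}, $\hat\g$ is perfect, so the kernel is zero. Consequently $U_0(q)\mapsto X_q$ extends to an infinitesimal left action of $\g$:
\[
\xi\mapsto X^\xi,\qquad [X^\xi,X^{\xi'}]=-X^{[\xi,\xi']}.
\]

The structure group gives an infinitesimal left action $\eta\mapsto T^\eta$ of $\kk$ by vertical fields, with $[T^\eta,X_q]=-X_{\eta\cdot q}$ \cite[Ch.~III]{KN}. Hence $W^\eta=T^\eta-X^\eta$ commutes with every $X_q$, and so with every $X^\xi$. Moreover,
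\[
[W^\eta,W^{\eta'}]=[T^\eta,T^{\eta'}]-[X^\eta,X^{\eta'}]=-W^{[\eta,\eta']}.
\]
Thus $(\xi,\eta)\mapsto X^\xi+W^\eta$ is an action of $\g\oplus\kk$ on $P$. The subspace $\m\oplus0$ gives the horizontal directions, and the diagonal $\dd=\{(\eta,\eta):\eta\in\kk\}$ gives the vertical ones. In particular the action is transitive. Since the diagonal preserves fibres, the corresponding local group action satisfies
\begin{equation}\label{fac}
\pi\big((g,k)p_0\big)=\pi\big((k^{-1}g,1)p_0\big),\qquad p_0\in P .
\end{equation}

Suppose now that $M$ is closed and connected. Then so is $P$, and the action integrates to a transitive action of the simply connected group $G\times\tilde K$. Every Lie group has $\pi_2=0$. Apply this to the stabiliser of $p_0$ and to $U(N)$. The homotopy sequences show that both maps $G\times\tilde K\to P\to M$ are surjective on $\pi_3$. By \eqref{fac} their composite factors through $G$, and $\pi_3(G)=\mathbb Z$. Since $\pi_3((S^2)^N)=\mathbb Z^N$, we have the following result.

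\begin{theorem}\label{T2}
For any Hasimoto transformation to the vector NLSE, the frame bundle carries a transitive action of $\g\oplus\kk$ in which $(U_0(q),0)$ acts as $X_q$ and $\dd$ acts as the structure algebra. If $M$ is closed and connected, then $\pi_3(M)$ is cyclic. In particular, for $N\geq2$ no spin system on $(S^2)^N$ has an everywhere smooth Hasimoto transformation to the vector NLSE.
\end{theorem}

\section{Classification of the multilayer M-LIII equations}

In this section $N\ge2$. The potentials $u_j,v_j$ are arbitrary smooth real functions of $(w,w_x)$, defined for $w$ near $0$ and all $w_x$. We assume that \eqref{wform} has a Hasimoto transformation to the vector NLSE, and that
\begin{equation}\label{even}
u_j(-w,-w_x)=u_j(w,w_x).
\end{equation}
Condition \eqref{even} holds if the equation is invariant under a common half-turn of all spins about ${\bf H}$. In particular it holds for axially symmetric equations.

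\subsection{The conditions on a layer}
Regard $w$ as a function on $P$, and abbreviate $E=E_q$. Then $w_x=X_qw$, $w_{xx}=X_{q_x}w+X_q^2w$ and $w_t=Yw$. The terms of \eqref{wform} containing $q_x$ give $\bar E_rw=0$ for all $r$. Using \eqref{sym} and $[X_q,X_{iq}]=-2i[E,\bar E]$, we find
\begin{equation}\label{gen}
w_x=Ew,\qquad iw_t+w_{xx}=E^2w+2\bar EEw+iZw .
\end{equation}
We shall use the following observation twice. A real function annihilated by all $\bar E_r$ is annihilated by all $X_r$, and hence by $\g$.

At $q=0$, equations \eqref{wform} and \eqref{gen} give $Zw_j=2i\tilde v_j(w,0)w_j$. Since $Z$ commutes with $\bar E_r$, the observation shows that $\tilde v_j(w,0)$ is a constant $\kappa_j$.

Next compare the terms quadratic in $q$. Write the linear Taylor term of $\tilde u_j$ as $4\im b_j(q)$, with $b_j$ complex linear. There is no term of type $\bar q\bar q$ in \eqref{gen}. So the quadratic Taylor term $h_j(q)$ of $\tilde v_j$ is a Hermitian form, and
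\begin{equation}\label{two}
E^2w_j=-2b_j\,Ew_j,\qquad \bar EEw_j=\bar b_j\,Ew_j-h_jw_j .
\end{equation}

\subsection{The stabiliser}
Fix $p_0$ over $w=0$, and let $\el\subset\g\oplus\kk$ be its stabiliser. It is a complement to $\m\oplus\dd$. By \eqref{even}, $b_j=0$ at $p_0$. Then \eqref{two} and polarisation give $[E_q,\bar E_r]w=0$ at $p_0$. So all brackets $[X_q,X_r]$ are vertical there, and hence so is the whole of $\kk\oplus\kk$. It follows that $\el\subset\kk\oplus\kk$, and that
\begin{equation}\label{iso}
\el\to\kk,\qquad(\xi,\eta)\mapsto\xi-\eta,
\end{equation}
is a linear isomorphism.

Let $\s=su(N)\subset\kk$. We claim that $\el$ contains $\s\oplus0$ or $0\oplus\s$. The argument is a topological one, of the kind used for factorisations of compact groups \cite{Oni}.

The simply connected group of $\el$ is $L'\times\R^n$, with $L'$ compact and semisimple. It acts isometrically on $K$ by left and right multiplication. By \eqref{iso}, the orbit of the identity is open and has discrete stabiliser. An open orbit of a group of isometries is also closed. So $L'\times\R^n$ is the universal covering space of $K$, and $L'$ is homotopy equivalent to $SU(N)$. Therefore $\dim L'=N^2-1$, and $L'$ is simple because $\pi_3(L')=\mathbb Z$. Each projection of its Lie algebra $\el'$ to $\s$ is then zero or an isomorphism. If both were isomorphisms, $\el'$ would be the graph of an automorphism of $\s$. Every automorphism of a compact simple Lie algebra fixes a nonzero vector, which contradicts \eqref{iso}. This proves the claim.

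Pull $w$ back to a neighbourhood of $1\in G$ by $g\mapsto(g,1)p_0$. Then $X_q$ becomes $U_0(q)g$. By \eqref{fac}, $w$ is invariant under $g\mapsto e^{-\tau\eta}ge^{\tau\xi}$ for $(\xi,\eta)\in\el$. There are two cases, which we label by $\nu$.
\begin{itemize}
\item $\nu=0$: $\el'=\s\oplus0$, and $w$ depends only on the first column $(z_0,\bar z)^T$ of $g$.
\item $\nu=1$: $\el'=0\oplus\s$, and $w$ depends only on the first row $(z_0,z)$ of $g$.
\end{itemize}
In both cases $\bar E$ and $E^2$ annihilate $z_0$ and $z$, and $\bar EEz_0=-|q|^2z_0$. In this section we write $a=Ez_0/z_0$. Then $\bar EEz=\bar a\,Ez$ for $\nu=0$, and $\bar EEz=-|q|^2z$ for $\nu=1$. For $\zeta=\log z_0$ and $y=z_0^{-\nu}z$ this gives
\begin{equation}\label{rules}
E\zeta=a,\quad Ea=-a^2,\quad\bar Ea=-|q|^2,\quad E^2y=-2\nu a\,Ey,\quad \bar EEy=(1-\nu)\bar a\,Ey .
\end{equation}
Near $g=1$ the map $q\mapsto Ey$ is invertible. Applying $E$ to $|z_0|^2+|z|^2=1$ shows that $a$ is $\ip{Ey}{y}$ times a nonvanishing smooth function.

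An element of $\el$ outside $\el'$ acts by $(z_0,z)\mapsto(e^{ic\tau}z_0,e^{i\tau C}z)$, with $C$ Hermitian. By \eqref{iso}, $c\neq0$. So $w$ is a function of the $N$ invariants $e^{-\zeta C/c}z$, and $\bar Ew=0$ is the Cauchy--Riemann system in these variables. In particular, each $w_j$ is a holomorphic function of $(\zeta,y)$.

\subsection{The two families}
Fix $j$. In the next calculation we drop this index and write $w=F(\zeta,y)$. By \eqref{rules},
\begin{equation}\label{mixed}
\bar EEw=(1-\nu)\bar a\,Ew-\big(|q|^2+(1-\nu)|a|^2\big)F_\zeta .
\end{equation}
Since $N\geq2$, at each point there is $q\ne0$ with $Ew=0$. Comparison with \eqref{two} shows that $F_\zeta/F$ is real where $w\ne0$. It is annihilated by $\bar E$, so it equals a real constant $d$ on an open part of the sphere $|z_0|^2+|z|^2=1$. The holomorphic function $F_\zeta-dF$ then vanishes identically, and
\[
w=z_0^{\,d}f(y),\qquad f(0)=0,\quad f'(0)\neq 0 .
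\]

Equations \eqref{two} and \eqref{mixed} now show that $(\bar b-(1-\nu)\bar a)\,\bar w\,Ew$ is real for all $q$. The linear form $Ew$ is nowhere zero. Hence
\[
b=(1-\nu)a+\mu\,Ew,\qquad \mu w=\bar\mu\bar w,
\]
with a smooth function $\mu$. This holds first where $w\neq0$, and then everywhere by continuity. On the other hand, \eqref{rules} gives
\[
E^2w=z_0^{\,d}f''(Ey,Ey)+2(d-\nu)a\,Ew-d(d+1-2\nu)a^2w .
\]
The first equation of \eqref{two} therefore becomes
\begin{equation}\label{key}
z_0^{\,d}f''(Ey,Ey)+(d+1-2\nu)\,a\,(2Ew-d\,a\,w)+2\mu(Ew)^2=0 .
\end{equation}

Restrict \eqref{key} to $\exp\m$, on which $y$ is a local coordinate, and treat $Ey$ as an arbitrary vector. Expand in formal Taylor series in $y,\bar y$, and put $\bar y=0$. Then $z_0$ becomes $1$, while $a$ and $\bar w$ become $0$. So does $\mu$, because $\mu w=\bar\mu\bar w$ and $f\ne0$. We conclude that $f''=0$, so $f$ is linear.

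At a generic point, $a$ and $Ew=d\,a\,w+z_0^{\,d}f(Ey)$ are independent linear forms in $q$, again because $N\geq2$. The coefficient of $a\,Ew$ in \eqref{key} then gives $d=2\nu-1$.

This holds for every $j$, with the same $\nu$. Thus the vector $w$ equals $Sz/z_0$ for $\nu=0$ and $Sz$ for $\nu=1$, where $S\in GL(N,\C)$. Apart from the term $iZw_j=-2\kappa_jw_j$, equation \eqref{gen} says that $S^{-1}w$ solves \eqref{I} or \eqref{II}, respectively. Conversely, a linear change only replaces $\ip{\cdot}{\cdot}$ in these equations by another positive Hermitian form $\beta$. This preserves the form \eqref{wform}, condition \eqref{even} and the Hasimoto transformation.

Finally, consider two normalisations:
\begin{itemize}
\item[(i)] the potentials are invariant under separate rotations of the layers about ${\bf H}$;
\item[(ii)] $u_j=v_j=0$ when all the other layers are constant and equal to ${\bf H}$.
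\end{itemize}
The family \eqref{II} has $\tilde u_j=0$, so it violates (ii). In the family \eqref{I} we have $\tilde v_j(0,w_x)=\kappa_j-\beta(w_x,w_x)$. Condition (i) makes $\beta$ diagonal. Condition (ii) then makes it the standard form and gives $\kappa_j=0$. The classification is complete.

\begin{theorem}\label{T3}
Let $N\ge2$. Suppose that an M-LIII equation has smooth potentials $u_j(w,w_x)$, $v_j(w,w_x)$ satisfying \eqref{even}, and has a Hasimoto transformation to the vector NLSE. Then near $w=0$, after subtracting constants from the $v_j$ and making a complex linear change of $w$, it is \eqref{I} or \eqref{II}. Conversely, all linear images of these two equations have the stated properties. If (i) and (ii) also hold, then near $w=0$ the potentials are exactly \eqref{pot}.
\end{theorem}

\section{Global solutions and blow-up of interacting vortices}

We now study \eqref{I} on the line, for $N\ge2$ and Schwartz data $w^0$. As in \cite{MM3}, the spins may be viewed as the unit tangents of $N$ interacting filaments, whose curvatures are $|{\bf A}^{(j)}_x|$.

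\subsection{The Cauchy problem}
Formula \eqref{has}, with $\varphi(-\infty)=0$, turns $w^0$ into Schwartz data for \eqref{nls}. Let $q$ be the global solution. At each time solve \eqref{zx} with $(z_0,z)\to(1,0)$ as $x\to-\infty$. The vector $\Phi_t-V_0\Phi$ solves the same equation in $x$ and vanishes at $-\infty$, so \eqref{zt} holds. Since $V_0$ decays, $\Phi(+\infty,t)$ is independent of $t$. Hence $z(\cdot,t)$ is a Schwartz function, and $|z_0(\pm\infty,t)|=1$.

By Theorem \ref{T1}, $w=z/z_0$ is the unique Schwartz solution with data $w^0$. It exists exactly as long as $z_0$ has no zero. By \eqref{lin}, $z_0$ solves a linear Schr\"odinger equation with real potential, so $\int(1-|z_0|^2)dx$ is conserved. We thus have the conserved integrals
\begin{equation}
\mathcal M=\int\frac{|w|^2}{1+|w|^2}\,dx=\int|z|^2dx,\qquad
\mathcal E=\int|w_x+aw|^2dx=\int|q|^2dx .
\end{equation}

\subsection{The threshold}
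For all $x$ and $t$, equation \eqref{zx} gives
\begin{equation}\label{ineq}
2\big(1-|z_0(x,t)|\big)\le\int|z_{0x}|\,dx\le\int|q||z|\,dx\le\sqrt{\mathcal M\mathcal E}.
\end{equation}
If $\mathcal M\mathcal E<4$, then $z_0$ is bounded away from zero, and $w$ is global and uniformly bounded.

Suppose that $\mathcal M\mathcal E=4$ and $z_0(x_0,t_0)=0$. Then equality holds throughout \eqref{ineq} at time $t_0$. So $|q|=c|z|$ for a constant $c>0$, and $|z_{0x}|=c(1-|z_0|^2)$. Moreover, $z_0$ runs monotonically along a radius of the unit disc on each side of $x_0$. It starts at $1$ and has nonzero derivative at $x_0$, so $z_0=-\tanh c(x-x_0)$. Now $\ip{q}{z}=-c|z|^2$ forces $q=-cz$, and \eqref{zx} gives $z=n\,{\rm sech}\,c(x-x_0)$ with a constant unit vector $n$. By uniqueness for \eqref{nls},
\[
q=-c\,n\,e^{ic^2(t-t_0)}\,{\rm sech}\,c(x-x_0)
\]
for all $t$. Then $z_0(x_0,0)=0$, which is false. So the solution is also global when $\mathcal M\mathcal E=4$.

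\subsection{Blow-up}
We prescribe the singular configuration at $t=0$ and solve backwards. Let $0<\delta<1$, and define $\theta:\R\to(0,\pi)$ by
\[
\theta_x=\sin\theta\,(1+\delta\cos\theta),\qquad\theta(0)=\pi/2 .
\]
Put $\psi=\delta(1-\sin\theta)$, $n=(\cos\psi,\sin\psi,0,\dots,0)$ and $n'=(-\sin\psi,\cos\psi,0,\dots,0)$. The functions
\begin{equation}
z_0=\cos\theta,\qquad z=n\sin\theta,\qquad q=-\theta_x(n-\delta n'\sin\theta)
\end{equation}
solve \eqref{zx}, and $q$ and $z$ are Schwartz functions. Using $\theta$ as the variable of integration, we find
\begin{equation}
\mathcal M=\frac1\delta\log\frac{1+\delta}{1-\delta},\qquad\mathcal E=2+\frac43\delta^2 .
\end{equation}
Thus $\mathcal M\mathcal E\to4$ as $\delta\to0$.

Evolve $q$ and $(z_0,z)$ as in Section 9.1. At the origin we have $z_0=z_2=z_{2x}=0$, $z_{0x}=-1$, $z_{0xx}=\delta$ and $q_2=\delta$. By \eqref{zt} and \eqref{lin},
\begin{equation}\label{tay}
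z_0=-x+i\delta t+O(x^2+t^2),\qquad z_2=-i\delta t+O(x^2+t^2).
\end{equation}
So the origin is an isolated zero of $z_0$. Outside any neighbourhood of $x=0$, the function $|z_0(x,0)|$ has a positive lower bound. Also $z_{0t}$ is bounded for $|t|\le1$. Hence there is $T>0$ such that $z_0$ has no zero for $-T\le t<0$. On this interval $w=z/z_0$ is a Schwartz solution.

As $t\uparrow0$, the expansion \eqref{tay} gives
\begin{equation}
|{\bf A}^{(2)}_x(0,t)|=\frac{2|z_0z_{2x}-z_2z_{0x}|}{\Delta_2}\sim\frac1{\delta|t|},\qquad
w_2(\delta|t|\xi,t)\to\frac{-i}{\xi+i}\quad(\xi\in\R).
\end{equation}
The second filament therefore develops infinite curvature. The limit depends on $\xi$, so its tangent has no continuous extension to the origin.

\subsection{Generic solutions}
Let $w^0$ be any Schwartz datum, and let $\mathcal Z\subset\R^2$ be the zero set of $z_0$. For $S\in U(N)$, the datum $Sw^0$ corresponds to $(Sq,z_0,Sz)$. By Section 4.4, it gives a smooth solution of \eqref{ml} on $\R^2$ unless some row of $S$ lies in the cone
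\[
\mathcal B=\Big\{\xi\in\C^N:\ \sum_k\xi_kz_k=0\ \text{at some point of }\mathcal Z\Big\}.
\]
On $\mathcal Z$ we have $|z|=1$, so $\mathcal Z$ is covered by the sets $\{z_m\neq0\}$. Fix $m$ and the numbers $\xi_k$, $k\ne m$. The corresponding exceptional values of $\xi_m$ are the values on $\mathcal Z$ of the smooth map
\[
\{z_m\ne0\}\to\C,\qquad (x,t)\mapsto-\sum_{k\neq m}\xi_kz_k/z_m .
\]
By \eqref{zx}, $z_x=0$ on $\mathcal Z$. So all of these are critical values, and by Sard's theorem they form a null set. The set $\mathcal B$ is $\sigma$-compact, and by Fubini's theorem it is null. Being a cone, it meets the unit sphere in a null set. Each row of a Haar-distributed $S$ is uniform on that sphere, so almost no $S$ has a row in $\mathcal B$.

We collect the results of this section, with the time in Section 9.3 shifted by $T$.

\begin{theorem}\label{T4}
Let $N\geq2$, and consider the M-LIII equation with the potentials \eqref{pot} and Schwartz data.

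(a) If $\mathcal M\mathcal E\le4$, there is a unique global Schwartz solution. If $\mathcal M\mathcal E<4$, then $1+|w|^2\le(1-\frac12\sqrt{\mathcal M\mathcal E})^{-2}$ for all $x$ and $t$.

(b) For every $\varepsilon>0$ there are data with $\mathcal M\mathcal E<4+\varepsilon$, and finite $T,c>0$, such that $|{\bf A}^{(2)}_x(0,t)|\sim c/(T-t)$ as $t\uparrow T$. The spin ${\bf A}^{(2)}$ has no continuous extension to $(0,T)$, although $q$ is smooth for all time.

(c) For every datum $w^0$ and almost every $S\in U(N)$, the solution with data $Sw^0$ extends to a solution of \eqref{ml} on $\R^2$ with smooth spins and potentials. The potentials equal \eqref{pot} wherever no spin is $-{\bf H}$.
\end{theorem}

\section{Conclusion}

We have proved the equivalence of the $N$-layer M-LIII equation and the vector NLSE for every $N$, with explicit potentials. Among axially symmetric M-LIII equations with a Hasimoto transformation there is only one other family, and in it an isolated layer does not obey the Heisenberg equation. For $N\ge2$, topology forces every such transformation on $(S^2)^N$ to be singular somewhere. For the potentials \eqref{pot}, some solutions do become singular in finite time. This requires $\mathcal M\mathcal E>4$, and almost every unitary mixing of the layers removes the singularity.

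The classification concerns Hasimoto transformations as defined in Section 7.1, and does not cover other notions of integrability. We have not determined whether the symmetry condition \eqref{even} can be dropped, or whether the continuation in Theorem \ref{T4}(c) is unique after the spins pass through $-{\bf H}$.

\begin{thebibliography}{99}
\bibitem{Has} H. Hasimoto, A soliton on a vortex filament, J. Fluid Mech. {\bf 51} (1972) 477--485.
\bibitem{Lak} M. Lakshmanan, Continuum spin system as an exactly solvable dynamical system, Phys. Lett. A {\bf 61} (1977) 53--54.
\bibitem{ZT} V. E. Zakharov, L. A. Takhtajan, Equivalence of the nonlinear Schr\"odinger equation and the equation of a Heisenberg ferromagnet, Theor. Math. Phys. {\bf 38} (1979) 17--23.
\bibitem{Man} S. V. Manakov, On the theory of two-dimensional stationary self-focusing of electromagnetic waves, Sov. Phys. JETP {\bf 38} (1974) 248--253.
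\bibitem{TU} C.-L. Terng, K. Uhlenbeck, Schr\"odinger flows on Grassmannians, arXiv:math/9901086.
\bibitem{LP} J. Langer, R. Perline, Geometric realizations of Fordy--Kulish nonlinear Schr\"odinger systems, Pacific J. Math. {\bf 195} (2000) 157--178.
\bibitem{AA} S. C. Anco, E. Asadi, Hasimoto variables, generalized vortex filament equations, Heisenberg models and Schr\"odinger maps arising from group-invariant NLS systems, arXiv:1901.01879.
\bibitem{Kos} N. A. Kostov, R. Dandoloff, V. S. Gerdjikov, G. G. Grahovski, The Manakov system as two moving interacting curves, in Proc. Int. Workshop ``Complex Structures and Vector Fields'' (Sofia, 2006), World Scientific, 2007.
\bibitem{MM1} A. Myrzakul, R. Myrzakulov, Integrable motion of two interacting curves, spin systems and the Manakov system, arXiv:1606.06598.
\bibitem{MM2} A. Myrzakul, R. Myrzakulov, Darboux transformations and exact soliton solutions of integrable coupled spin systems related with the Manakov system, arXiv:1607.08151.
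\bibitem{NM} G. Nugmanova, A. Myrzakul, Integrability of the two-layer spin system, Geometry, Integrability and Quantization {\bf 20} (2019) 208--214.
\bibitem{MM3} A. Myrzakul, R. Myrzakulov, Integrable geometric flows of interacting curves/surfaces, multilayer spin systems and the vector nonlinear Schr\"odinger equation, arXiv:1608.08553.
\bibitem{Tsu} T. Tsuchida, Systematic method of generating new integrable systems via inverse Miura maps, arXiv:1012.2458.
\bibitem{WE} H. D. Wahlquist, F. B. Estabrook, Prolongation structures of nonlinear evolution equations, J. Math. Phys. {\bf 16} (1975) 1--7.
\bibitem{Igo} S. Igonin, Miura type transformations and homogeneous spaces, arXiv:nlin/0412036.
\bibitem{Caz} T. Cazenave, {\it Semilinear Schr\"odinger Equations}, Courant Lecture Notes {\bf 10}, AMS, 2003.
\bibitem{KN} S. Kobayashi, K. Nomizu, {\it Foundations of Differential Geometry}, Vol.~I, Interscience, 1963.
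\bibitem{Oni} A. L. Onishchik, {\it Topology of Transitive Transformation Groups}, Johann Ambrosius Barth, 1994.
\end{thebibliography}
\end{document}
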